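\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exx}{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{The derivation problem for Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any locally compact group and $\om$ any symmetric weight on $G$. We prove that every continuous derivation from $L^1(G,\om)$ to $M(G,\om)$ is implemented by a finite measure on $G$. For $\om\equiv1$ this is Losert's theorem. When $\om$ is unbounded and almost invariant, we show that all these derivations are inner if and only if the conjugation action of $G$ has a gap at infinity, a condition that does not involve $\om$. For ICC groups the condition says that $G$ is not inner amenable. We also determine when it holds for connected Lie groups and for compactly generated amenable groups. For finitely generated groups and polynomial weights of order less than $1/2$, it characterizes $2$-weak amenability as well.
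\end{abstract}

\maketitle

\section{Introduction}

A \emph{weight} on a locally compact group $G$ is a continuous submultiplicative function $\om\colon G\to(0,\infty)$. It is \emph{symmetric} if $\om(g^{-1})=\om(g)$ for all $g$, and this forces $\om\ge1$. The measures $\mu$ with
\[ \|\mu\|_\om=\int_G\om\,d|\mu|<\infty \]
then form a Banach $*$-algebra $M(\om)=M(G,\om)$ inside the measure algebra $M(G)$. Its absolutely continuous members form the \emph{Beurling algebra} $L^1(\om)=L^1(G,\om)$. We write $dh$ for left Haar measure.

A linear map $D$ from a Banach algebra $\cA$ to a Banach $\cA$-bimodule $X$ is a \emph{derivation} if $D(aa')=aD(a')+D(a)a'$. It is \emph{inner} if $D(a)=xa-ax$ for some $x\in X$. If all continuous derivations into the $n$-th dual of $\cA$ are inner, $\cA$ is \emph{$n$-weakly amenable}. A general reference is \cite{DAL}.

The derivation problem, dating from the 1960s, asked whether all continuous derivations $L^1(G)\to M(G)$ are inner. After many partial results (see \cite{JOH,GRW,JOH2}), V.~Losert \cite{LOS} proved that they are. U.~Bader, T.~Gelander and N.~Monod \cite{BGM} later deduced this from a fixed point theorem for isometric actions with bounded orbits on $L^1$-spaces. Losert's work also led to the $n$-weak amenability of $L^1(G)$ for all $n$ \cite{CGZ}.

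Y.~Zhang \cite[Section 5, Problem 2]{ZHA} posed the derivation problem for Beurling algebras, remarking that Losert's method does not seem to reach it, and asked when $L^1(\om)$ is $2$-weakly amenable. The difficulty is twofold: conjugation need not be uniformly bounded on $M(\om)$, and the cocycle of a derivation is not a priori bounded even in $M(G)$. For Abelian $G$ there are no nonzero continuous derivations, by semisimplicity and the Singer--Wermer theorem, and sufficient conditions for $2$-weak amenability are given in \cite{DL,SAM,ZHA}. For non-Abelian groups there is work on derivations into $L^1(\om)^*$ \cite{SZ} and on derivations from group rings into $\ell^p(G)$ \cite{AN}, but we know of no earlier general result on Zhang's problem.

The problem has two parts: to find a measure implementing the derivation, and to decide whether that measure can be taken in $M(\om)$.

In Section~\ref{sec impl} we settle the first part for all groups and all symmetric weights, with no restriction on growth. Every continuous derivation $L^1(\om)\to M(\om)$ has the form $f\mapsto\mu*f-f*\mu$ with $\mu\in M(G)$ (Theorem~\ref{main}). The proof uses random walks on $G$.

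In Section~\ref{sec inner} we settle the second part for symmetric weights that are almost invariant in the sense of H.~G.~Dales and A.~T.-M.~Lau \cite{DL}. These include $(1+\ell)^\alpha$ ($\alpha>0$) and $\exp(\ell^\beta)$ ($0<\beta<1$) for every continuous proper length function $\ell$. For an unbounded weight of this kind, all derivations are inner exactly when $G$ has a \emph{conjugation gap at infinity} (Theorem~\ref{inner}). The answer is therefore positive for connected reductive Lie groups, Kazhdan groups and free groups. It is negative for the Heisenberg group and for every finitely generated amenable group whose center has infinite index.

In Section~\ref{sec 2wa} we apply both methods to $2$-weak amenability on finitely generated groups. Section~\ref{sec open} records what remains open, in particular for weights that are not symmetric.

\section{Preliminaries}

All weights are assumed symmetric until Section~\ref{sec open}. We write $g\cdot x=gxg^{-1}$ and $g\cdot\mu=\delta_g*\mu*\delta_{g^{-1}}$. The image of $\mu$ under inversion is $\check\mu$, and $Z$ denotes the weak* closed space of central, that is, conjugation invariant, measures in $M(G)$. A map $b$ from $G$ to a $G$-module is a \emph{cocycle} if $b(gh)=b(g)+g\cdot b(h)$, and a \emph{coboundary} if $b(g)=\mu-g\cdot\mu$ for some $\mu$ in the module.

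\begin{thm}[{\cite{LOS}, \cite[Corollary B]{BGM}}]\label{losert}
Every bounded cocycle $G\to M(G)$ is a coboundary.
\end{thm}

Let $D\colon L^1(\om)\to M(\om)=C_0(1/\om)^*$ be a continuous derivation. By the usual extension to multipliers (see \cite{JOH,DAL}), $D$ extends to a bounded derivation of $M(\om)$ such that $g\mapsto D(\delta_g)$ is weak* continuous and $D(f)=\int f(g)D(\delta_g)\,dg$. Then $b(g)=D(\delta_g)*\delta_{g^{-1}}$ is a cocycle, and $\mu\in M(G)$ implements $D$ if $b(g)=\mu-g\cdot\mu$ for all $g$. Boundedness of $D$ gives a constant $C$ with
\begin{equation}\label{forward}
\int\om(xg)\,d|b(g)|(x)\le C\om(g)\qquad(g\in G).
\end{equation}
Apply this to $g^{-1}$. Since $b(g^{-1})=-g^{-1}\cdot b(g)$ and $\om$ is symmetric, we get
\begin{equation}\label{backward}
\int\om(x^{-1}g)\,d|b(g)|(x)\le C\om(g)\qquad(g\in G).
\end{equation}
From \eqref{forward} we also have $\|b(g)\|\le C\om(g)$ and $\|b(g)\|_\om\le C\om(g)^2$.

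We next recall how an $L^1$-cocycle becomes a Hilbert space cocycle when functions are replaced by their subgraphs (compare \cite{CDH,MS}). Let a second countable group $G$ act nonsingularly on a standard probability space $(X,m)$, and put $r(g,\cdot)=d(g\cdot m)/dm$. Identify the real space $L^1(X)$ with a $G$-invariant space of measures. Let $b\colon G\to L^1(X)$ be a continuous cocycle, and let $F(g,\cdot)$ be the density of $b(g)$. We take $r$ and $F$ jointly measurable. On $\tX=X\times\bR$, with the measure $dm\,dt$, the formula
\begin{equation}\label{action}
(g\psi)(x,t)=\psi\Big(g^{-1}\cdot x,\ \frac{t-F(g,x)}{r(g,x)}\Big)
\end{equation}
defines a measure preserving action on functions modulo null sets. The contraction $I\colon L^1(\tX)\to L^1(X)$, $I\psi=\int\psi(\cdot,t)\,dt$, is equivariant. If $\chi$ is the indicator of $\{t<0\}$, then
\begin{equation}\label{walls}
I(g\chi-\chi)=b(g),\quad I|g\chi-\chi|=|b(g)|,\quad \|g\chi-\chi\|_1=\|g\chi-\chi\|_2^2=\|b(g)\|.
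\end{equation}
We shall often use that $u\mapsto|u-\chi|$ is affine and weak* continuous on $\{u\in L^\infty(\tX):0\le u\le1\}$.

Let $p=\rho*\check\rho$ for a probability measure $\rho$ on $G$, and suppose that $\int\|b(s)\|\,dp(s)<\infty$. Let $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $p$. Put
\[ P\psi=\int s\psi\,dp(s),\qquad \cE_p(\psi)=\int\|s\psi-\psi\|_2^2\,dp(s), \]
\[ u_n=P^n\chi,\qquad \beta_n=\bE\|b(w_n)\|=\|u_n-\chi\|_1 . \]
On $L^2(\tX)$ the operator $P$ is self-adjoint with spectrum in $[0,1]$, and $\cE_p(\psi)=2\la(1-P)\psi,\psi\ra$. The next lemma is a form of the known relation between random walks and reduced cohomology; see \cite{EO}.

\begin{lemma}\label{energy}
$\cE_p(u_n)\le\beta_{2n+1}/(2n+1)$.
\end{lemma}
\begin{proof}
Let $c(g)=g\chi-\chi$, $v=u_1-\chi$ and $\xi_n=\bE c(w_n)=\sum_{j<n}P^jv$. Since $\|c(sw)\|_2=\|c(w)-c(s^{-1})\|_2$, we have
\[ \beta_{n+1}-\beta_n=\beta_1-2\la v,\xi_n\ra. \]
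These increments decrease with $n$, because $\la v,P^jv\ra\ge0$. Expanding $\|c(s)+s\xi_n-\xi_n\|_2^2$ and using $(1-P)\xi_n=v-P^nv$, we find
\[ \cE_p(u_n)=\beta_1+2\la(1-P)\xi_n,\xi_n\ra-4\la v,\xi_n\ra=\beta_1-2\la v,\xi_{2n}\ra . \]
This is the smallest of the first $2n+1$ increments, whose sum is $\beta_{2n+1}$.
\end{proof}

\section{Implementation by finite measures}\label{sec impl}

\begin{thm}\label{main}
Let $G$ be a locally compact group and $\om$ a symmetric weight on $G$. For every continuous derivation $D\colon L^1(\om)\to M(\om)$ there is $\mu\in M(G)$ such that
\[ D(f)=\mu*f-f*\mu\qquad(f\in L^1(\om)). \]
In particular, $D$ extends to a continuous derivation of $L^1(G)$.
\end{thm}

We first reduce the theorem to the following estimate.

\begin{proposition}\label{bound}
Let $G$ be second countable and compactly generated. If $b\colon G\to M(G)$ is a real, norm continuous cocycle satisfying \eqref{forward}, then $\|b(g)\|\le6C$ for all $g\in G$.
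\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be the cocycle of $D$. Take a probability density $\varphi\in C_c(G)$ and put $\mu_0=\int\varphi(h)b(h)\,dh\in M(\om)$. Then
\[ b(g)+g\cdot\mu_0=\int\varphi(g^{-1}h)b(h)\,dh \]
is norm continuous in $g$. So, after subtracting an inner derivation, we may assume that $b$ is norm continuous. By Theorem~\ref{losert} it suffices to show that $b$ is bounded. Its real and imaginary parts are cocycles satisfying \eqref{forward}, so we may assume that $b$ is real.

Fix $g\in G$ and $\psi\in C_c(G)$ with $|\psi|\le1$. Let $H$ be an open compactly generated subgroup containing $g$ and the support of $\psi$. By the Kakutani--Kodaira theorem \cite[(8.7)]{HR}, $H$ has a compact normal subgroup $N$ such that $H/N$ is second countable and $\psi$ is constant on the cosets of $N$.

For $h\in H$ let $\bar b(h)$ be the image of $b(h)|_H$ in $M(H/N)$. This is a cocycle. Its restriction to $N$ is a bounded additive homomorphism, hence zero, so $\bar b$ factors through $H/N$. It satisfies \eqref{forward}, with the same $C$, for the symmetric weight $\bar\om(hN)=\min_{n\in N}\om(hn)$. Proposition~\ref{bound} gives $|\la\psi,b(g)\ra|\le\|\bar b(g)\|\le6C$.
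\end{proof}

We turn to the proof of Proposition~\ref{bound}, and may suppose $b\ne0$. Let $(h_j)$ be dense in $G$, and choose $c_j>0$ so that $m=\sum c_j|b(h_j)|$ is a probability measure. Every $b(g)$ is absolutely continuous with respect to $m$. Since $g\cdot b(h_j)=b(gh_j)-b(g)$, the measure $m$ is quasi-invariant under conjugation. We use the construction of Section~2 with $X=G$.

The first step is an inequality in which the weight no longer appears.

\begin{lemma}\label{key}
For every probability density $a$ on $G$,
\[ \iint\min\{a(x^{-1}h),a(h),a(xh)\}\,|F(h,x)|\,dm(x)\,dh\le2C. \]
\end{lemma}
\begin{proof}
Fix $g$. The function $J(h,x)=F(hg,x)-F(h,x)$ is the density of $h\cdot b(g)$. Let $\Delta$ be the modular function. For $\Phi\in C_c(G\times G)$,
\begin{align*}
\iint\Phi(h,x)J(xh,x)\,dh\,dm(x)
&=\iint\Phi(x^{-1}h,x)J(h,x)\,dm(x)\,dh\\
&=\iint\Phi(hy^{-1},hyh^{-1})\,dh\,db(g)(y)\\
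&=\iint\Delta(y)\Phi(h,hyh^{-1})\,dh\,db(g)(y)\\
&=\iint\Phi(h,x)\Delta(x)J(h,x)\,dm(x)\,dh .
\end{align*}
Thus $J(xh,x)=\Delta(x)J(h,x)$ almost everywhere. As $g$ was arbitrary, Fubini's theorem shows that, for almost every $x$, the function $F(xh,x)-\Delta(x)F(h,x)$ is essentially constant in $h$. Therefore
\[ F(xh,x)-F(h,x)=\Delta(x)\big(F(h,x)-F(x^{-1}h,x)\big)\quad\text{a.e.} \]
So $F(h,x)$ lies between $F(x^{-1}h,x)$ and $F(xh,x)$, and its modulus is at most the larger of their moduli. Consequently the integrand in the lemma is at most $\Lambda(h,x)+\Lambda(x^{-1}h,x)$, where
\[ \Lambda(h,x)=\min\{a(h)|F(h,x)|,\ a(xh)|F(xh,x)|\}. \]
The first entry of this minimum and \eqref{forward} give $\iint\Lambda\,\om(xh)/\om(h)\le C$. The second entry, the substitution $h\mapsto x^{-1}h$ and \eqref{backward} give $\iint\Lambda\,\om(h)/\om(xh)\le C$. Since $t+t^{-1}\ge2$, we obtain $\iint\Lambda\le C$.
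\end{proof}

We now choose the random walks. Let $\eta=\check\eta$ be a probability measure with a density in $C_c(G)$ that is positive on a generating neighborhood of the identity. Let $p_0$ be the probability measure proportional to $\sum_{n\ge1}(2\|\eta\|_\om)^{-n}\eta^{*n}$. For each compact set $K$ there are $c$ and $k$ such that $\delta_x*\eta\le c\,\eta^{*k}$ for $x\in K$. Hence $\delta_x*p_0\le c'p_0$ for $x\in K$.

Call $p$ \emph{admissible} if $p=p_0*\nu*\check\nu*p_0$ for a compactly supported probability measure $\nu$. Such a $p$ is absolutely continuous, has $\|p\|_\om<\infty$, and dominates a positive multiple of $p_0*p_0$. Moreover, for each compact $K$ there is $0<\kappa\le1$ with
\begin{equation}\label{harnack}
\kappa p\le\delta_x*p\le\kappa^{-1}p\qquad(x\in K\cup K^{-1}).
\end{equation}

\begin{lemma}\label{sublinear}
If $p$ is admissible, then $\beta_n=o(n)$ and $\cE_p(u_n)\to0$. Every weak* cluster point of $(u_n)$, or of its Ces\`aro means, is $G$-invariant.
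\end{lemma}
\begin{proof}
Fix a compact set $K$ and $n\ge1$. For $x\in G$ let $\tau_x$ be the first $i\ge0$ with $w_i^{-1}xw_i\in K$. Consider the law of $w_n$ restricted to the event $\tau_x<n$, namely
\[ \lambda_x=\sum_{i<n}\bE\big[1_{\{\tau_x=i\}}\delta_{w_i}\big]*p^{*(n-i)}\le p^{*n}. \]
When $\tau_x=i$ we have $x^{\pm1}w_i=w_iy^{\pm1}$ with $y\in K$. So \eqref{harnack} gives
\[ \kappa\lambda_x\le\delta_{x^{\pm1}}*\lambda_x\le\delta_{x^{\pm1}}*p^{*n}. \]
Lemma~\ref{key}, applied to the density of $p^{*n}$, now yields
\[ \bE\,|b(w_n)|\Big(\bigcup_{i<n}w_iKw_i^{-1}\Big)=\iint|F(h,x)|\,d\lambda_x(h)\,dm(x)\le\frac{2C}\kappa . \]
Outside this union we use $b(w_n)=\sum_{i<n}w_i\cdot b(s_{i+1})$, and obtain
\[ \beta_n\le\frac{2C}\kappa+n\int|b(s)|(G\setminus K)\,dp(s). \]
The integral is arbitrarily small for large $K$, so $\beta_n=o(n)$. By Lemma~\ref{energy}, $\cE_p(u_n)\to0$. Finally, by \eqref{harnack} with $K=\{g\}$,
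\[ \|gu_n-u_n\|_2\le\int\big(\|u_n-su_n\|_2+\|gsu_n-u_n\|_2\big)dp(s)\le(1+\kappa^{-1})\,\cE_p(u_n)^{1/2}. \]
This tends to $0$, which proves the last assertion.
\end{proof}

From now on $p=p_0*p_0$. Fix a weak* cluster point $u$ of the means $\bar u_n=\frac1n\sum_{j=1}^nu_j$. It is invariant and $0\le u\le1$. We shall show that $u-\chi$ is integrable.

Hopf's decomposition for the positive contraction $P$ of $L^1(\tX)$ \cite[Section 3.1]{KRE} is a partition $\tX=\cC\cup\cD$ with the following property. For every integrable $f\ge0$, the sum $\sum_jP^jf$ is finite a.e.\ on $\cD$, and is $0$ or $\infty$ a.e.\ on $\cC$.

\begin{lemma}\label{conservative}
$\int_{\cC}|u-\chi|\le2C$.
\end{lemma}
\begin{proof}
Let $\bar p_n=\frac1n\sum_{j=1}^np^{*j}$ and $X_0=\{x\in G:\|\delta_x*\bar p_n-\bar p_n\|\to0\}$. Lemma~\ref{key}, applied to the density of $\bar p_n$, gives for $M>0$
\begin{align*}
\int_{X_0\times[-M,M]}|\bar u_n-\chi|&=\int_{X_0}\int\min\{|F(h,x)|,M\}\,d\bar p_n(h)\,dm(x)\\
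&\le2C+2M\int_{X_0}\|\delta_x*\bar p_n-\bar p_n\|\,dm(x).
\end{align*}
Letting $n\to\infty$ and then $M\to\infty$, we get $\int_{X_0\times\bR}|u-\chi|\le2C$. It remains to show that $\cC\subset X_0\times\bR$ up to a null set.

By \eqref{action}, $P$ is the transition operator of a Markov chain on $\tX$. If the chain starts at $(x,t)$, its first coordinate at time $n$ is $w_n^{-1}xw_n$. Let $W=K\times[-M,M]$ with $K$ compact. Let $f$ vanish off $W$, and on $W$ let it be the probability of never returning to $W$. Then $f$ is integrable, and $\sum_jP^jf$ is the probability that the chain has a last visit to $W$. This sum is at most $1$, so it vanishes a.e.\ on $\cC$. Hence, for almost every $(x,t)\in\cC$, there is a compact $K$ such that almost surely $w_n^{-1}xw_n\in K$ infinitely often.

Fix such an $x$. We use the standard link between harmonic functions and asymptotic invariance (compare \cite{KV}). Let $\phi\in L^\infty(G)$ annihilate $\{a-a*p:a\in L^1(G)\}$. It has a continuous version with $\phi(g)=\int\phi(gs)\,dp(s)$ for all $g$. The bounded martingale $\phi(w_n)$ has square summable increments in $L^2$. Together with \eqref{harnack}, this gives almost surely
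\[ \sup_{y\in K}|\phi(w_ny)-\phi(w_n)|\le\kappa^{-1}\int|\phi(w_ns)-\phi(w_n)|\,dp(s)\longrightarrow0. \]
The bounded martingale $\phi(xw_n)-\phi(w_n)$ thus tends to $0$ along the times when $w_n^{-1}xw_n\in K$. Its limit is therefore $0$, and so $\phi(x)=\phi(e)$. By the Hahn--Banach theorem, $\delta_x*p-p$ is a norm limit of elements $a-a*p$. Convolving on the right with $\frac1n\sum_{j<n}p^{*j}$ shows that $x\in X_0$.
\end{proof}

\begin{lemma}\label{dissipative}
$\int_{\cD}|u-\chi|\le C$.
\end{lemma}
\begin{proof}
Put $f=|u_1-\chi|\in L^1(\tX)$. Since $|u_{j+1}-u_j|\le P^jf$, we have $u_n\to u$ a.e.\ on $\cD$, and
\[ \min\{u,1-u\}\le|u-\chi|\le\sum_{j\ge0}P^jf\quad\text{a.e.\ on }\tX. \]
The left side is invariant. Applying $P^k$ and letting $k\to\infty$ shows that it vanishes on $\cD$. So on $\cD$ the function $|u-\chi|$ is the indicator of a set $B$. We must show that $B$ has measure at most $C$.

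We first check that $u|_{\cD}$ does not change when the walk is changed. Let $q$ be admissible and put $v_n=\int h\chi\,dq^{*n}(h)$. Since $q\ge\vep p$ for some $\vep>0$, Lemma~\ref{sublinear} gives $\cE_p(u_n-v_n)\to0$. Also $u_n-v_n\in L^2(\tX)$. Take a strictly positive $f_0\in L^1\cap L^\infty(\tX)$, and let $f_1=f_01_E$, where $E$ is any measurable set on which $\sum_jP^jf_0$ is bounded. Then $\sum_j\la P^jf_1,f_1\ra<\infty$. By the spectral theorem and the Cauchy--Schwarz inequality,
\[ |\la f_1,u_n-v_n\ra|^2\le\tfrac12\,\cE_p(u_n-v_n)\sum_j\la P^jf_1,f_1\ra\longrightarrow0. \]
So every weak* cluster point of $(v_n)$ equals $u$ on $\cD$. These cluster points are invariant by Lemma~\ref{sublinear}. Hence
\begin{equation}\label{same limit}
(gv_n)|_{\cD}\to u|_{\cD}\quad\text{weak*, for every }g\in G.
\end{equation}

Now let $B_0\subset B$ be relatively compact in $G\times\bR$, with measure $\gamma>0$. It suffices to prove $\gamma\le C$. Let $\nu$ be the law of $x^{\pm1}$, where $(x,t)$ is uniformly distributed on $B_0$ and the sign is fair and independent. Let $M$ be the maximum of $\om$ on the support of $\nu$, and put
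\[ \theta(h)=\frac1\gamma\int_{B_0}\big(1-|h\chi-\chi|\big). \]
Split $B_0$ according to whether $|h\chi-\chi|$ is $1$ or $0$. By \eqref{forward}, \eqref{backward} and \eqref{walls},
\begin{equation}\label{drift}
\int\log\frac{\om(xh)}{\om(h)}\,d\nu(x)\le\int\frac{\om(xh)}{\om(h)}\,d\nu(x)-1\le\frac C\gamma-1+M\theta(h).
\end{equation}

Take the admissible measure $q=p_0*\nu^{*2k}*p_0$, and put $L_n=\int\log\om\,dq^{*n}$. Estimate the two factors $p_0$ of $q$ by submultiplicativity, and the $2k$ factors $\nu$ by \eqref{drift}. This gives
\[ L_{n+1}-L_n\le2\int\log\om\,dp_0+2k\Big(\frac C\gamma-1\Big)+M\sum_{j<2k}\int\theta\,d(\nu^{*j}*p_0*q^{*n}). \]
For each $g$, \eqref{same limit} gives
\[ \int\theta(gh)\,dq^{*n}(h)=1-\frac1\gamma\int_{B_0}|gv_n-\chi|\longrightarrow0. \]
So the sum over $j$ tends to $0$ by dominated convergence. Since $0\le L_n<\infty$, we have $\limsup_n(L_{n+1}-L_n)\ge0$. Thus
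\[ \int\log\om\,dp_0+k\Big(\frac C\gamma-1\Big)\ge0. \]
As $k$ is arbitrary, $\gamma\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
By the last two lemmas, $\|u-\chi\|_1\le3C$. Since $u$ is invariant, $\|b(g)\|=\|g\chi-\chi\|_1\le6C$.
\end{proof}

\begin{exx}
Let $G$ be free on $s,t$, and let $\om(g)=e^{\alpha|g|}$, where $\alpha>0$ and $|g|$ is the word length. A continuous derivation of $\ell^1(G,\om)$ is implemented by some $\mu\in\ell^1(G)$, and \eqref{forward} reads
\[ \sum_x|\mu(x)-\mu(g^{-1}xg)|\,\frac{\om(xg)}{\om(g)}\le C. \]
Take $g=s^nt^n$. Then $g^{-1}xg\to\infty$ for $x\ne e$, and $\om(xg)=\om(x)\om(g)$ unless $x$ ends in $s^{-1}$. Apply Fatou's lemma, and then exchange $s$ and $t$. We get $\sum_{x\ne e}|\mu(x)|\om(x)\le2C$, so the derivation is inner.
\end{exx}

\section{Inner derivations}\label{sec inner}

In this section $G$ is $\sigma$-compact. Fix symmetric compact sets $S_1\subset S_2\subset\cdots$ whose interiors cover $G$. Put $\nabla_S\mu=\sup_{s\in S}\|s\cdot\mu-\mu\|$. A bounded sequence $(\mu_n)$ in $M(G)$ is \emph{asymptotically central} if $\nabla_S\mu_n\to0$ for every compact $S$. It is \emph{tight} if $\sup_n|\mu_n|(G\setminus S_k)\to0$ as $k\to\infty$. Here $\sup_n$ may equivalently be replaced by $\limsup_n$.

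\begin{defn}
The group $G$ has a \emph{conjugation gap at infinity} if for every asymptotically central sequence $(\mu_n)$ there is a bounded sequence $(z_n)$ in $Z$ such that $(\mu_n-z_n)$ is tight.
\end{defn}

A weight is \emph{subexponential} if $(\sup_{S^n}\om)^{1/n}\to1$ for every nonempty compact $S$. It is \emph{almost invariant} if $\om(sx)/\om(x)\to1$ as $x\to\infty$, uniformly for $s$ in compact sets. By symmetry the same then holds for $\om(xs)/\om(x)$. An almost invariant weight is subexponential, since $\om(sx)\le(1+\vep)\om(x)$ for $s\in S$ and $x$ outside a compact set.

An unbounded almost invariant weight tends to $\infty$. Indeed, if $\om(x_i)\le R$ along a net $x_i\to\infty$, then $\om(s)\le\om(sx_i)\om(x_i)$ gives $\om\le R^2$. So for such a weight $\sigma$-compactness is automatic.

\begin{thm}\label{inner}
Let $\om$ be a symmetric weight on a $\sigma$-compact locally compact group $G$.
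\begin{enumerate}
\item If $G$ has a conjugation gap at infinity and $\om$ is subexponential, then every continuous derivation $L^1(\om)\to M(\om)$ is inner.
\item If $\om$ is unbounded and almost invariant, and the inner derivations $L^1(\om)\to M(\om)$ form a norm closed space, then $G$ has a conjugation gap at infinity.
\end{enumerate}
Thus, for an unbounded almost invariant symmetric weight, all continuous derivations $L^1(\om)\to M(\om)$ are inner if and only if $G$ has a conjugation gap at infinity.
\end{thm}

For a lower semicontinuous function $\rho\ge1$ put $\|\mu\|_\rho=\int\rho\,d|\mu|$ and $d_\rho(\mu)=\inf_{z\in Z}\|\mu-z\|_\rho$. Call $\nu$ \emph{$\rho$-minimal} if $\|\nu\|_\rho=d_\rho(\nu)<\infty$.

\begin{lemma}\label{minimal}
If $\|\mu\|_\rho<\infty$, then $\mu-z$ is $\rho$-minimal for some $z\in Z$. If $\nu$ is $\rho$-minimal and $h\ge0$ is a bounded Borel function, then $h\nu$ is $\rho$-minimal.
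\end{lemma}
\begin{proof}
The first assertion follows from weak* compactness, since $\|\cdot\|_\rho$ is weak* lower semicontinuous. For the second we may assume $h\le1$. For $z\in Z$,
\[ \|h\nu-z\|_\rho\ge\|\nu-z\|_\rho-\|(1-h)\nu\|_\rho\ge\|\nu\|_\rho-\|(1-h)\nu\|_\rho=\|h\nu\|_\rho.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inner}]
(1) Let $\rho_k$ equal $1$ on $S_k$ and $k$ elsewhere. We claim that for some $k$,
\begin{equation}\label{cheeger}
\|\nu\|\le k\nabla_{S_k}\nu\quad\text{whenever $\nu$ is $\rho_k$-minimal and }|\nu|(S_k)=0.
\end{equation}
Otherwise, counterexamples $\nu_k$ of norm one form an asymptotically central sequence. With $z_k$ as in the definition of the gap, we reach the contradiction
\[ k=\|\nu_k\|_{\rho_k}\le\|\nu_k-z_k\|+k|\nu_k-z_k|(G\setminus S_k)=o(k). \]

Fix such a $k$, and put $S=S_k$ and $\vep=1/(2k)$. Let $b$ be the cocycle of a derivation. By Theorem~\ref{main} and Lemma~\ref{minimal}, $b(g)=\nu-g\cdot\nu$ for a $\rho_k$-minimal $\nu\in M(G)$. Define
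\[ \sigma(x)=\sup\{(1+\vep)^{-n}\om(g\cdot x):n\ge0,\ g\in S^n\}. \]
Since $\om$ is subexponential, $\om\le\sigma\le c\,\om$ for some $c$. For $s\in S$ the ratio $\sigma(s\cdot x)/\sigma(x)$ lies between $(1+\vep)^{-1}$ and $1+\vep$.

Let $R_0=\sup_S\sigma$ and $h=(\min\{\sigma,R\}-R_0)_+$, where $R>R_0$. Then $h$ vanishes on $S$, and $|h(s\cdot x)-h(x)|\le\vep(h(x)+R_0)$ for $s\in S$. Hence
\begin{align*}
\|s\cdot(h\nu)-h\nu\|&\le\int|h(s\cdot x)-h(x)|\,d|\nu|(x)+\int h\,d|b(s)|\\
&\le\vep\|h\nu\|+\vep R_0\|\nu\|+c\|b(s)\|_\om .
\end{align*}
By Lemma~\ref{minimal} we may apply \eqref{cheeger} to $h\nu$. This gives
\[ \|h\nu\|\le R_0\|\nu\|+2kc\sup_{s\in S}\|b(s)\|_\om . \]
Letting $R\to\infty$ shows that $\nu\in M(\om)$.

(2) For $\mu\in M(\om)$ put $\phi_\mu(g)=\|\mu*\delta_g-\delta_g*\mu\|_\om/\om(g)$. The derivation implemented by $\mu$ has norm at most $\sup\phi_\mu$. By the open mapping theorem there is $c_0$ such that
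\begin{equation}\label{closed}
d_\om(\mu)\le c_0\sup_g\phi_\mu(g)\qquad(\mu\in M(\om)).
\end{equation}
We have $\phi_\mu(g)\le2\|\mu\|_\om$ and $\phi_\mu(g)\le\|g\cdot\mu-\mu\|_\om$. Moreover,
\[ \phi_\mu(g)\le2d_1(\mu)+\int\Big(\Big|\frac{\om(xg)}{\om(g)}-1\Big|+\Big|\frac{\om(gx)}{\om(g)}-1\Big|\Big)d|\mu|(x). \]
The integrand is at most $2\om(x)$, so almost invariance gives $\limsup_{g\to\infty}\phi_\mu(g)\le2d_1(\mu)$.

We claim that there are a compact set $S$ and a constant $c$ such that
\begin{equation}\label{local}
d_\om(\mu)\le c\Big(\sup_{s\in S}\|s\cdot\mu-\mu\|_\om+d_1(\mu)\Big)\qquad(\mu\in M(\om)).
\end{equation}
If not, there are $\nu_n$ with $\|\nu_n\|_\om=d_\om(\nu_n)=1$ such that $d_1(\nu_n)\to0$ and $\phi_{\nu_n}\to0$ uniformly on compact sets. Passing to a subsequence, we find increasing compact sets $K_n$ such that $\phi_{\nu_n}\le2^{-n}$ both on $K_n$ and outside $K_{n+1}$. Then $\sum_n\phi_{\nu_n}\le3$. By \eqref{closed}, all finite sums $\sum\pm\nu_n$ have norm at most $3c_0$ in the quotient $M(\om)/(Z\cap M(\om))$.

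Now $Z\cap M(\om)$ is a closed sublattice of the abstract $L^1$-space $M(\om)$, so it is complemented \cite[Theorem 1.b.8]{LT}. The quotient therefore embeds isomorphically in an $L^1$-space and has cotype $2$. In such a space the average norm of the signed sums of $n$ unit vectors is at least a fixed multiple of $\sqrt n$. This contradiction proves \eqref{local}.

Let $\mu\in M(\om)$, and let $\nu=\mu-z$ be $\om$-minimal, with $z\in Z$. For $R\ge1$ put $\om_R=\min\{\om,R\}$ and $h=\om_R/\om$. By Lemma~\ref{minimal}, $d_\om(h\nu)=\|\nu\|_{\om_R}$. Since $h=1$ on $\{\om\le R\}$, almost invariance gives
\[ \om(s\cdot x)\,|h(s\cdot x)-h(x)|\le\vep_R\,\om_R(x)\qquad(s\in S,\ x\in G), \]
where $\vep_R\to0$ as $R\to\infty$. Consequently, for $s\in S$,
\begin{gather*}
\|s\cdot(h\nu)-h\nu\|_\om\le\vep_R\|\nu\|_{\om_R}+R\,\nabla_S\mu,\\
d_1(h\nu)\le d_1(\nu)+\|(1-h)\nu\|\le\|\mu\|+R^{-1}\|\nu\|_{\om_R}.
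\end{gather*}
Apply \eqref{local} to $h\nu$. Whenever $c(\vep_R+R^{-1})\le\frac12$, we obtain
\begin{equation}\label{truncated}
\|\mu-z\|_{\om_R}\le2c\,(R\,\nabla_S\mu+\|\mu\|),
\end{equation}
and $z$ does not depend on $R$.

Finally let $(\mu_n)$ be asymptotically central. After a perturbation tending to zero in norm, we may assume that $\mu_n\in M(\om)$. For the corresponding $z_n$, \eqref{truncated} gives $\limsup_n\|\mu_n-z_n\|_{\om_R}\le c'$ for all large $R$, with $c'$ independent of $R$. So $(z_n)$ is bounded, and
\[ \limsup_n|\mu_n-z_n|(\{\om>R\})\le c'/R. \]
The sets $\{\om\le R\}$ are compact, so $(\mu_n-z_n)$ is tight.
\end{proof}

We now identify the groups with a gap in several classes. A discrete group is \emph{ICC} if it is nontrivial and all its conjugacy classes other than $\{e\}$ are infinite. A countable ICC group is \emph{inner amenable} \cite{EFF} if $G\setminus\{e\}$ carries a conjugation invariant mean or, equivalently, an asymptotically central sequence of probability measures.

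\begin{proposition}\label{discrete}
A countable discrete group has a conjugation gap at infinity if and only if, for some finite set $S$ and constant $c$,
\begin{equation}\label{gap}
d_1(\mu)\le c\,\nabla_S\mu\qquad(\mu\in\ell^1(G)).
\end{equation}
Every locally compact group with Kazhdan's property $(T)$ has a conjugation gap at infinity.
\end{proposition}
\begin{proof}
Clearly \eqref{gap} implies the gap. If \eqref{gap} fails for all $S$ and $c$, there is an asymptotically central sequence with $d_1(\mu_n)=1$. A tight sequence $(\mu_n-z_n)$ in $\ell^1(G)$ would have a norm cluster point. That point would be central and at distance $1$ from $Z$, which is impossible.

Let $G$ have property $(T)$. Let $M_c$ be the abstract $L^1$-space of measures $\mu$ for which $g\mapsto g\cdot\mu$ is norm continuous. Every continuous cocycle into $M_c$ is a coboundary \cite[Corollary D]{BGM}. The open mapping theorem, applied to the Fr\'echet space of continuous cocycles, gives the inequality \eqref{gap} on $M_c$ for some compact $S$. Finally, let $\varphi\in C_c(G)$ be a probability density. An asymptotically central sequence $(\mu_n)$ differs by a null sequence from $\int\varphi(g)\,g\cdot\mu_n\,dg$, which lies in $M_c$. So $d_1(\mu_n)\to0$.
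\end{proof}

For an ICC group $Z=\mathbb C\delta_e$. Passing from $\mu$ to $|\mu|$, we see that \eqref{gap} holds exactly when $G$ is not inner amenable.

\begin{cor}
Let $\om$ be an unbounded almost invariant symmetric weight on an ICC group $G$. Then every continuous derivation of $\ell^1(G,\om)$ is inner if and only if $G$ is not inner amenable.
\end{cor}

In the next theorem $C_G(\cdot)$ denotes the centralizer in $G$.

\begin{thm}\label{lie}
Suppose that either
\begin{enumerate}
\item[(a)] $G$ is amenable and compactly generated, and $L=\{e\}$; or
\item[(b)] $G$ is a connected Lie group, and $L$ is the closed subgroup generated by all analytic subgroups with Lie algebra $\mathfrak{sl}_2(\bR)$.
\end{enumerate}
Then $G$ has a conjugation gap at infinity if and only if there is a compact set $K\subset G$ such that
\begin{equation}\label{cocompact}
G=K\,C_G(x)\qquad\text{for all }x\in C_G(L)\setminus K.
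\end{equation}
\end{thm}
\begin{proof}
Put $N=C_G(L)$. It is a closed normal subgroup, and $G$ acts on it through $G/L$. This quotient is amenable, since in case (b) the group $L$ contains every noncompact simple Levi factor. For a probability measure $f$ write $f\cdot\mu=\int g\cdot\mu\,df(g)$. By Reiter's condition, there are compactly supported probability measures on $G$ whose images in $G/L$ are as nearly left (or right) invariant under a given compact set as we wish.

We first show that every asymptotically central sequence satisfies
\begin{equation}\label{concentrate}
|\mu_n|(G\setminus N)\to0.
\end{equation}
Only case (b) needs proof, and we follow Furstenberg's argument \cite{FUR}. Let $\mathfrak g$ be the Lie algebra of $G$. Since $\dim\mathfrak g<\infty$, the group $N$ is a finite intersection of groups $C_G(\Sigma)$, with $\Sigma$ an analytic subgroup as in (b). Fix one such $\Sigma$. Let $V$ be the $\Sigma$-invariant complement of the fixed vectors in $\operatorname{End}(\mathfrak g)$, where $\Sigma$ acts by conjugation.

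If $\operatorname{Ad}x$ has zero component in $V$, then $s\mapsto xsx^{-1}s^{-1}$ is a homomorphism from the perfect group $\Sigma$ to the center of $G$. In that case $x\in C_G(\Sigma)$. We thus have a continuous $\Sigma$-equivariant map from $G\setminus C_G(\Sigma)$ to the projective space of $V$. If $|\mu_n|(G\setminus C_G(\Sigma))\not\to0$, the images of the $|\mu_n|$ cluster at a nonzero invariant measure on that space.

Every projective orbit of a unipotent one-parameter group converges to a line of fixed vectors. By Poincar\'e recurrence, the invariant measure is carried by lines of vectors fixed by both root subgroups of $\Sigma$. There are no such lines in $V$. This proves \eqref{concentrate}.

Assume \eqref{cocompact}, and let $(\mu_n)$ be asymptotically central with $\|\mu_n\|\le1$. Let $\mu_n'$ and $\mu_n''$ be the restrictions of $\mu_n$ to $N\cap K$ and $N\setminus K$. By amenability, the weak* closed convex hull of the orbit of $\mu_n''$ contains some $z_n\in Z$.

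Given $\vep>0$, choose a compactly supported $f$ with $\|f*\delta_k-f\|\le\vep$ in $M(G/L)$ for all $k\in K$. For $x\in N\setminus K$ and $g\in G$ we have $g\cdot x=k\cdot x$ for some $k\in K$, so $\|f\cdot\delta_{g\cdot x}-f\cdot\delta_x\|\le\vep$. Integrate against $\mu_n''$ and take weak* limits of convex combinations. Since $f\cdot z_n=z_n$, we get $\|z_n-f\cdot\mu_n''\|\le\vep$. As $\|f\cdot\mu_n-\mu_n\|\to0$, \eqref{concentrate} gives
\[ \limsup_n\|\mu_n-z_n-f\cdot\mu_n'\|\le\vep. \]
The measures $f\cdot\mu_n'$ are supported in a single compact set. Hence $(\mu_n-z_n)$ is tight.

Conversely, assume the gap. We claim that there are compact sets $E,K_0$ and $\gamma>0$ with the following property: the conjugacy class of each $x\in N\setminus K_0$ carries an invariant probability measure giving $E\cdot x$ mass at least $\gamma$.

Suppose not. Choose $f_n$, with compact support $E_n$, such that $\|\delta_g*f_n-f_n\|\le1/n$ in $M(G/L)$ for $g\in S_n$. Choose $x_n\in N$ with $(E_n\cdot x_n)\cap S_n=\emptyset$ for which the property fails with $E=E_n$ and $\gamma=1/n$. The sequence $\mu_n=f_n\cdot\delta_{x_n}$ is asymptotically central. Tightness of $(\mu_n-z_n)$ forces $|z_n|(E_n\cdot x_n)\to1$. Restrict $|z_n|$ to the class of $x_n$ and normalize. Since $(z_n)$ is bounded, this contradicts the choice of $x_n$.

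Let $U$ be a compact symmetric generating neighborhood of $e$ containing $E$. Give each conjugacy class the metric $d(x,y)=\min\{n:y\in U^n\cdot x\}$. Fix an integer $j\ge1/\gamma$, and let $x\in N\setminus(U^{3j}\cdot K_0)$. If the class of $x$ were larger than $U^{3j}\cdot x$, it would contain points $y_0,\dots,y_j$ with $d(x,y_i)=3i$. These points lie outside $K_0$, and the sets $U\cdot y_i$ are disjoint. A homogeneous space has at most one invariant probability measure, and this measure would give mass at least $\gamma$ to each of the $j+1$ sets. That is impossible. So \eqref{cocompact} holds with $K=U^{3j}\cup(U^{3j}\cdot K_0)$.
\end{proof}

\begin{exx}
Let $\om$ be unbounded, almost invariant and symmetric.

All continuous derivations $L^1(\om)\to M(\om)$ are inner if $G$ is a connected Lie group with reductive Lie algebra: take for $K$ the product of the compact simple factors. The same holds for $\bR^n\rtimes SL_n(\bR)$, $n\ge2$, where $L=G$.

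Condition \eqref{cocompact} makes all conjugacy classes in $C_G(L)$ relatively compact. So outer derivations exist for the Heisenberg group, the $ax+b$ group and the motion group of the plane. Let $H$ be the quotient of the three-dimensional Heisenberg group by an infinite discrete central subgroup. Then $H$ satisfies \eqref{cocompact}, while $H\times\bR$ does not.

A finitely generated amenable group satisfies \eqref{cocompact} if and only if its center has finite index. Indeed, it has only finitely many subgroups of index at most $|K|$. Under \eqref{cocompact} their intersection centralizes $G\setminus K$, and this set generates $G$ when $G$ is infinite. The converse is clear.
\end{exx}

\section{$2$-weak amenability}\label{sec 2wa}

\begin{thm}\label{2wa}
Let $G$ be a finitely generated group with word length $|\cdot|$, and let $\om$ be an unbounded almost invariant symmetric weight on $G$. Assume one of the following:
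\begin{enumerate}
\item[(a)] $\om(g)=o(|g|^{1/2})$;
\item[(b)] $G$ is ICC and $\om(g)=o(|g|)$;
\item[(c)] $G$ has property $(T)$.
\end{enumerate}
Then these statements are equivalent.
\begin{enumerate}
\item $\ell^1(G,\om)$ is $2k$-weakly amenable for every $k\ge1$.
\item $\ell^1(G,\om)$ is $2$-weakly amenable.
\item $G$ has a conjugation gap at infinity.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold without \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{thm}
\begin{proof}
Let $\cA=\ell^1(G,\om)$. As a bimodule, $\cA^{**}=\cA\oplus Y$ with $Y=c_0(1/\om)^\perp$. So (2) implies that all continuous derivations of $\cA$ are inner, and Theorem~\ref{inner} gives (3). It remains to prove $(3)\Rightarrow(1)$.

Division by $\om$ identifies $\ell^\infty(1/\om)/c_0(1/\om)$ with $\ell^\infty/c_0$. By almost invariance this identification respects left and right translations (compare \cite{DL}). Thus
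\[ \cA^{(2k)}=\cA\oplus Y_k,\qquad \ell^1(G)^{(2k)}=\ell^1(G)\oplus Y_k, \]
with the same $G$-bimodule $Y_k=Y\oplus Y^{**}\oplus\dots\oplus Y^{(2k-2)}$. This is an abstract $L^1$-space on which translations act as lattice isometries.

Derivations into $\cA$ are inner by Theorem~\ref{inner}. So it suffices to show that every real cocycle $b\colon G\to Y_k$ for the conjugation action, with $\|b(g)\|\le C\om(g)$, is a coboundary. In case (c) this is \cite[Corollary D]{BGM}.

Take a finite symmetric generating set $S\ni e$ for which \eqref{gap} holds. The operator $\partial y=(y-s\cdot y)_{s\in S}$ has closed range on $\ell^1(G)$. It therefore has closed range on every even dual, and on the summand $Y_k$. If $G$ is ICC, then $\partial$ is bounded below on $\ell^1(G\setminus\{e\})$, and hence on $Y_k$.

The closed real sublattice generated by $b(G)$ is separable and invariant. By the theorems of Kakutani and Banach--Lamperti, it is $L^1(X)$ for a nonsingular action on a standard probability space. We use the notation of Section~2, with $\rho$ uniform on $S$. By Lemma~\ref{energy},
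\[ e_n:=\max_{s\in S}\|su_n-u_n\|_2=O\big((\beta_{2n+1}/n)^{1/2}\big). \]

In case (a), $\beta_n=o(\sqrt n)$, so $e_n\to0$ and $e_n\beta_n^{1/2}\to0$. Put $\psi_n=3u_n^2-2u_n^3$. Then $|\psi_n-\chi|\le\frac32|u_n-\chi|$, and the mean value theorem gives
\[ |s\psi_n-\psi_n|\le6\,|su_n-u_n|\,\big(|u_n-\chi|+|su_n-u_n|\big). \]
Since $\|u_n-\chi\|_2^2\le\beta_n$, the elements $y_n=I(\psi_n-\chi)$ satisfy
\[ \|y_n-s\cdot y_n-b(s)\|\le\|s\psi_n-\psi_n\|_1\le6e_n(\beta_n^{1/2}+e_n)\to0\qquad(s\in S). \]
As $\partial$ has closed range, $b$ agrees with a coboundary on $S$, and so on $G$.

In case (b), $\beta_n=o(n)$, so $e_n\to0$. Apply the lower bound for $\partial$ to $I(\xi^2)$, where $\xi\in L^2(\tX)$ is real. With the Cauchy--Schwarz inequality this gives $\|\xi\|_2\le c\max_{s\in S}\|s\xi-\xi\|_2$. Hence $\|u_n-u_j\|_2\le c(e_n+e_j)$, and there is an invariant function $u$ with $u-\chi\in L^2(\tX)$. The indicator $\psi$ of $\{u>\frac12\}$ is invariant, and $|\psi-\chi|\le4|u-\chi|^2$. So $y=I(\psi-\chi)$ is defined, and $b(g)=y-g\cdot y$ by \eqref{walls}.
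\end{proof}

\begin{exx}
Let $\om_\alpha(g)=(1+|g|)^\alpha$ with $\alpha>0$. If $G$ has property $(T)$, then $\ell^1(G,\om_\alpha)$ is $2$-weakly amenable for every $\alpha$. If $G$ is amenable and its center has infinite index, this happens for no $\alpha$.

For the free group on $s,t$ it happens exactly when $\alpha<1$, so the growth condition in (b) is sharp. Sufficiency holds because this group is not inner amenable \cite{EFF}. For $\alpha\ge1$, let $y\in Y$ be a weak* cluster point of $(\delta_{s^n})$ in $\ell^1(G)^{**}$, so that $s\cdot y=y$. The cocycle with $b(s)=y$ and $b(t)=0$ satisfies $\|b(g)\|\le|g|\le\om_\alpha(g)$. It therefore defines a continuous derivation into $Y$. This derivation is not inner, since $b(s^n)=ny$ is unbounded.
\end{exx}

\section{Further comments on open problems}\label{sec open}

\begin{enumerate}
\item[1.] Weights that are not symmetric

Symmetry enters the proof of Theorem~\ref{main} through \eqref{backward}, which allows a step $h\mapsto xh$ to be reversed. We do not know whether the theorem holds for every weight $\om\ge1$.

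\item[2.] Weights that are not almost invariant

For an arbitrary symmetric weight, Theorem~\ref{main} reduces innerness to a question about moments: must every $\mu\in M(G)$ with $\|\mu*\delta_g-\delta_g*\mu\|_\om=O(\om(g))$ lie in $M(\om)+Z$? We have no group theoretic criterion for this when $\om$ grows exponentially.

\item[3.] $2$-weak amenability for non-discrete groups

It would be interesting to know whether \eqref{cocompact} characterizes the $2$-weak amenability of $L^1(G,\om)$ for connected Lie groups and polynomial weights of order $0<\alpha<1$. We also do not know whether the exponent $1/2$ in Theorem~\ref{2wa}(a) is best possible.
\end{enumerate}

\end{document}
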